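\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{mylem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dm}{d_M}
\newcommand{\Move}{\texttt{Move}}

\title{Approximating the Matching Distance for $2$-parameter persistence\\ in almost quartic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matching distance compares two bi-filtered complexes through the barcodes of their restrictions to lines. We give a randomized algorithm that approximates it within a factor $1+\eps$, in a time that depends only on $\eps$ and the number $n$ of simplices. With the current bounds for matrix multiplication, this time is $O(n^{4+\delta}\min\{n,1/\eps\}^{1/4})$ for every $\delta>0$. For $\eps=0$, we obtain the exact distance in time $O(n^{4.25+\delta})$, improving on the $O(n^5\log^3 n)$ algorithm of Bjerkevik and Kerber~\cite{bk}. We also show that any constant-factor approximation with an exponent below $4$ would give such an exponent for the $4$-Orthogonal Vectors problem.
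\end{abstract}

\section{Introduction}

Persistent homology describes how the topology of a data set changes with a scale parameter. For one parameter, the description is a barcode, and barcodes can be compared quickly with the bottleneck distance. For two parameters, no comparable complete invariant exists~\cite{cz}, and the interleaving distance is NP-hard to compute~\cite{bbk}. A common substitute is the \emph{matching distance} $\dm$~\cite{cerri}, the supremum of the weighted bottleneck distances over all lines of positive slope.

Two kinds of algorithms for $\dm$ are known. Let the input have $n$ simplices with critical values in $[0,C]^2$. Building on Biasotti et al.~\cite{italian}, Kerber and Nigmetov~\cite{kn} search the space of lines with a quad-tree. They obtain an absolute $\eps$-approximation and a relative $(1+\eps)$-approximation in time
\[
O\Bigl(n^3\Bigl(\frac C\eps\Bigr)^2\Bigr)\qquad\text{and}\qquad O\Bigl(n^3\Bigl(\frac{C(1+\eps)}{\eps\dm}\Bigr)^2\Bigr),
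\]
respectively, where $n^3$ can be replaced by the cost of a matrix product. The ratio $C/\dm$ is not bounded in terms of $n$. Exact algorithms avoid this ratio. The first polynomial one is due to Kerber, Lesnick and Oudot~\cite{klo}, and the fastest, with expected time $O(n^5\log^3n)$, to Bjerkevik and Kerber~\cite{bk}. We know of no better bound in terms of $n$ alone, even for an approximation within a constant factor.

\subparagraph{Our contributions.}
Let $\omega$ be the exponent of square matrix multiplication, and $\omega'$ the exponent of multiplying an $m\times\sqrt m$ matrix by a $\sqrt m\times m$ matrix. The notation $O^*$ hides a factor $n^\delta$ for an arbitrarily small constant $\delta>0$.
\begin{enumerate}
\item For every $0\le\eps\le1$, we compute a $(1+\eps)$-approximation of $\dm$ in expected time
\[
O^*\bigl(n^{2+\omega'}q^{\omega-\omega'}\bigr),\qquad q=\min\{n,1/\eps\}
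\]
(Theorem~\ref{thm:main}). Recent preprints prove $\omega\le9/4$~\cite{oai,dlsw} and $\omega'=2$~\cite{abz}, which gives $O^*(n^4q^{1/4})$. Our proof does not depend on them: the earlier bounds $\omega<2.372$ and $\omega'<2.043$~\cite{vxxz} give $O(n^{4.043}q^{0.329})$.
\item The case $\eps=0$ is an exact Las Vegas algorithm with expected time $O^*(n^{2+\omega})$. The two sets of bounds give $O^*(n^{4.25})$ and $O(n^{4.372})$.
\item For coarse precision, the quad-tree bound is smaller than $n^4$. We improve it in that range too, from $O(n^3(C/\eps)^2)$ to $O(n^3C/\eps+n^2(C/\eps)^2)$, with a corresponding gain under fast matrix multiplication (Theorem~\ref{thm:abs}).
\item We reduce $4$-Orthogonal Vectors to approximating $\dm$ within any constant factor (Theorem~\ref{thm:hard}). So for fixed $\eps$, the exponent $4$ is optimal unless exhaustive search for that problem can be improved polynomially.
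\end{enumerate}
We start from the line arrangement of~\cite{bk}, which has $O(n^4)$ faces. We test for a matching in all faces by passing ever smaller pieces of an inverse matrix down a hierarchy of cells. The main new observation is that, once the input is rounded, every update of this matrix splits into steps of low rank. Appendix~\ref{app:comparison} lists the ideas that we take from earlier work.

\subparagraph{Outline.}
Section~\ref{sec:background} collects our tools, and Section~\ref{sec:md} describes how barcodes vary with the line. The algorithm is in Section~\ref{sec:alg}, and its main primitive and complexity are in Section~\ref{sec:move}. Section~\ref{sec:hard} treats hardness, and Section~\ref{sec:concl} states what remains open.

\section{Background}\label{sec:background}

\subparagraph{Bi-filtrations.}
A \emph{bi-filtration} is a finite simplicial complex $K$ in which every simplex $\sigma$ has a \emph{critical value} $(x_\sigma,y_\sigma)$, coordinatewise at least that of each of its faces. The simplices with critical value at most $p$ form the subcomplex $K_p$. Our input consists of two bi-filtrations $F^1,F^2$ with $n$ simplices in total and critical values in $[0,C]^2$. Homology is taken in a fixed dimension over a fixed finite field. Arithmetic on coordinates has unit cost.

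The \emph{rank table} of a bi-filtration stores the rank of $H(K_p)\to H(K_{p'})$ for all $p\le p'$ in the grid spanned by the input coordinates. The next lemma is proved in Appendix~\ref{app:rank}. Its case $g=n$ is due to Botnan, Lebovici and Oudot~\cite{blo}.

\begin{mylem}\label{lem:rank}
Let $2<\tau\le3$ be such that $m\times m$ matrices can be multiplied in time $O(m^\tau)$. If the input has at most $g\le n$ distinct coordinates on each axis, both rank tables can be computed in time $O(n^\tau g^{4-\tau})$, which is $O(n^4)$.
\end{mylem}

\subparagraph{Bottleneck distance.}
Fix $\lambda>0$. We call two values \emph{close} if they differ by at most $\lambda$, where $\infty$ is close only to itself. Two barcodes define a graph $G$ on their bars. Bars from different barcodes are adjacent if their births are close and their deaths are close. Every bar of length at most $2\lambda$ has a loop. We call a bipartite graph with added loops \emph{feasible} if some matching covers all vertices without a loop.

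The bottleneck distance $d_B$ is at most $\lambda$ if and only if $G$ is feasible. Adding bars of length zero does not affect this. By stability~\cite{ceh}, changing all values of a filtration by at most $t$ moves its barcode by at most $t$ in $d_B$.

\subparagraph{Matchings and determinants.}
We test feasibility by the method of Lov\'asz~\cite{lovasz}. Let $\mathbb F$ be an extension of the coefficient field whose size is a large polynomial in $n$. Choose one uniformly random square matrix over $\mathbb F$, indexed by the vertices. Let $A(G)$ arise from it by setting the entry $(u,v)$ to zero unless $uv$ is an edge or a loop of $G$.

The terms of $\det A(G)$ correspond to covers of the vertices by disjoint loops, edges and even cycles. Such a cover exists if and only if $G$ is feasible. Hence $A(G)$ is singular if $G$ is infeasible. If $G$ is feasible, then $A(G)$ is invertible with probability $1-O(n)/|\mathbb F|$, by the Schwartz--Zippel lemma. We will meet polynomially many graphs, all defined independently of the random matrix, so we may assume that all feasible ones have invertible matrices.

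\subparagraph{Matrix multiplication.}
We have $2\le\omega'\le\omega\le3$, and Gaussian elimination reduces to matrix multiplication~\cite{imh}. Let $\theta\le m\le\theta^2$. A matrix product with dimensions $m,\theta,m$ is the tensor product of a square one of size $\theta^2/m$ and one with dimensions $s,\sqrt s,s$, where $s=(m/\theta)^2$. Rectangular exponents are subadditive and symmetric~\cite{lr}. So a product with these three dimensions, in any order, costs
\begin{equation}\label{eq:mm}
O^*\bigl(\theta^{2(\omega-\omega')}\,m^{2\omega'-\omega}\bigr).
\end{equation}
Note that the exponent of $m$ is at least $1$.

\section{The matching distance}\label{sec:md}

\subparagraph{Slices.}
A \emph{slice} is a line $y=ax+b$ with $a>0$. It is \emph{flat} if $a\le1$, and \emph{steep} if $a\ge1$. Up to a common additive constant, the weighted restriction to a flat slice $z=(a,b)$ gives $\sigma$ the value
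\[
\max\{ax_\sigma+b,\;y_\sigma\};
\]
see~\cite[Lemma~1]{kn}. Let $f(z)$ be the bottleneck distance between the restrictions of $F^1$ and $F^2$. Steep slices become flat when the axes are exchanged, and $\dm$ is the supremum of $f$ over both kinds. We describe everything for flat slices and run it twice.

By stability, $f$ is continuous or identically $\infty$. It does not depend on $b$ for $b\ge C$, nor for $b\le-C$. So it suffices to consider $z\in(0,1)\times(-C,C)$. A \emph{strip} is a subset of the form $(a_0,a_1)\times(-C,C)$.

\subparagraph{Sites and event lines.}
The distinct $x$-coordinates of the input are the \emph{$x$-sites}, and the distinct $y$-coordinates are the \emph{$y$-sites}. The \emph{mass} $m(e)$ of a site $e$ is the number of simplices with that coordinate. Its \emph{position} $e(z)$ is $ae+b$ for an $x$-site and $e$ for a $y$-site.

Fix $\lambda>0$. Two distinct sites $e,e'$ that are not both $y$-sites define five \emph{event lines}
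\[
\{z : e(z)-e'(z)=j\lambda\},\qquad j\in\{-2,\dots,2\}.
\]
These are \emph{vertical} if both sites are $x$-sites, and \emph{mixed} otherwise. Event lines with different defining data count separately, even if they coincide as sets. A point on no event line is \emph{generic}.

At a generic point, the sites have distinct positions, and every bar starts at a site and ends at a site or at $\infty$. Every sublevel complex has the form $K_p$, where the grid point $p$ is found by binary search. The multiplicity of a bar is an alternating sum of four ranks, so the rank table yields it in $O(\log n)$ time.

In each barcode, at most $m(e)$ bars are born at $e$ and at most $m(e)$ die there. We add empty bars $[e,e)$ until exactly $m(e)$ bars of each barcode are born at $e$. There are then $4n$ bars in total, and at most $6m(e)$ bar ends lie at $e$. Let $G_z$ be the graph of these bars. It is constant on each face of the arrangement of event lines.

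\subparagraph{Tracking bars.}
We give the bars $4n$ \emph{labels}, which serve as the vertices of $G_z$ and follow the bars as $z$ moves. Each label has two \emph{ends}, its birth and its death. The \emph{relation} of two finite ends at positions $t,t'$ is the list of the signs of $t-t'-j\lambda$ for $j=-2,\dots,2$. The relations determine $G_z$.

\begin{mylem}\label{lem:track}
Let $z$ cross an edge of the arrangement at $z^*$. The labels can be carried along such that:
\begin{enumerate}
\item Every end keeps its site, except that ends may move between $e$ and $e'$ if $e(z^*)=e'(z^*)$. In that case, the update takes $O((m(e)+m(e'))\log n)$ time.
\item If the relation of two ends changes, then just before or just after the crossing they lie at the two sites of an event line through $z^*$. We say that this line \emph{witnesses} the change.
\end{enumerate}
\end{mylem}
\begin{proof}
The event lines with $j=0$ are distinct as sets, so at most one pair $e,e'$ changes its order. If none does, the bars stay the same. Otherwise, the sequences of sublevel complexes before and after the crossing differ only in the complex between $e$ and $e'$. Omitting that complex identifies $e$ with $e'$ in the barcode. So the nonempty bars agree after this identification. The empty bars agree as well, since the number of births at each site is fixed. This gives the required bijection. A new bar with an end in $\{e,e'\}$ has its other end in $\{e,e'\}$ or at the other end of an old such bar. Hence $O(m(e)+m(e'))$ multiplicities must be looked up.

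For the second claim, consider the difference of the positions of the two ends. It is given by one affine function of $z$ before the crossing and by one after it, and the two agree at $z^*$. If the relation changes, their common value is $j\lambda$ for some $|j|\le2$, and one of them is not constant. That function defines the witness.
\end{proof}

\section{The approximation algorithm}\label{sec:alg}

We first decide whether $f\le\lambda$ on a strip. This procedure has an integer parameter $1\le q\le n$, which affects only its running time. We then round the input so that a small $q$ can be used.

\subparagraph{Weights.}
Two sites on the same axis are \emph{neighbors} if their positions are within $3\lambda$ somewhere in the strip. The \emph{load} $w(e)$ is the total mass of the neighbors of $e$, including $e$. The \emph{width} $\ell$ of an event line with sites $e,e'$ is $w(e)+w(e')$ if the line is mixed, and $2n$ if it is vertical. Its \emph{weight} is
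\begin{equation}\label{eq:weight}
\mu=m(e)m(e')+\min\{m(e),m(e')\}\cdot\frac{\ell}{q}.
\end{equation}
We assume that the lines meeting the strip have total weight at most $W_0=\Theta(n^2)$. The \emph{crossing weight} $V$ of the strip is the sum of $\mu\mu'$ over all pairs of non-parallel lines that intersect in it.

\subparagraph{Subdivision.}
Let $\rho=2^{\sqrt{\log n}}$ and $W_i=W_0/\rho^i$. The strip is the only \emph{cell} of level $0$. As long as $W_i\ge1$, we subdivide every cell $\Delta$ of level $i$. We sample each line that crosses $\Delta$ independently with probability $\min\{1,c\mu\log n/W_{i+1}\}$, where $c$ is a large constant. The children of $\Delta$ are the open trapezoids in the vertical decomposition of the sample within $\Delta$.

\begin{mylem}\label{lem:cut}
With high probability, every cell of level $i$ is crossed by lines of total weight at most $W_i$. The expected number of cells of level $i$ is $O^*(W_0/W_i+V/W_i^2)$.
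\end{mylem}
\begin{proof}
Only polynomially many trapezoids can occur as children of $\Delta$. One that is crossed by weight more than $W_{i+1}$ avoids the sample with probability $n^{-\Omega(c)}$. This proves the first claim, and we restart if it fails.

The number of children is linear in one plus the number of sampled lines and of their intersections in $\Delta$. So the expected number $c_i$ of cells of level $i$ satisfies
\[
c_{i+1}\le O(\rho\log n)\,c_i+O(\log^2n)\,V/W_{i+1}^2 .
\]
Induction gives $c_i\le O(\log n)^{i+2}(\rho^i+V/W_i^2)$, and we have $i=O(\sqrt{\log n})$.
\end{proof}

\subparagraph{Deciding a strip.}
A site is \emph{active} in $\Delta$ if it belongs to an event line that crosses $\Delta$. A label with an end at an active site is a \emph{terminal}. By Lemma~\ref{lem:track}, the set $T$ of terminals does not change while $z$ moves in $\Delta$, and only edges and loops within $T$ can change. If $\Delta$ is crossed by weight at most $W$, then $|T|=O(\min\{n,W\})$, because $m(e)+m(e')\le2\mu$.

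The \emph{state} of $\Delta$ consists of a generic point $z\in\Delta$, the terminals with their bars at $z$, and the matrix $A(G_z)^{-1}[T,T]$. We use one primitive.
\begin{description}
\item[\Move$(\Delta,\Delta')$] Takes the state of $\Delta$ and chooses a generic point $z'$ in the child $\Delta'$. It reports failure if $G_{z'}$ is infeasible. Otherwise it returns the state of $\Delta'$ at $z'$.
\end{description}
The algorithm computes the state of the strip directly, failing if its matrix is singular. It then calls \Move\ for every parent and child. A failure shows that $f>\lambda$ somewhere. If there is no failure, then $f\le\lambda$ on all cells of the last level, since no event line crosses them. By continuity, $f\le\lambda$ on the whole strip.

\subparagraph{Rounding.}
For an exact decision, we take $q=n$ and the single strip $(0,1)\times(-C,C)$. Then $\mu\le3m(e)m(e')$, so the total weight is $O(n^2)$ and $V=O(n^4)$.

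For smaller $q$, we merge sites whose positions are within about $\lambda/q$. Which $x$-sites can be merged depends on the slope, so we need many strips. The next lemma says that together they have hardly more crossing weight than one.

\begin{mylem}\label{lem:round}
For $1\le q\le n$, the slopes can be divided into $O(n\log n)$ strips, each with a monotone rounding of the coordinates, such that for the rounded inputs:
\begin{enumerate}
\item in each strip, $f$ differs from its original value by at most $4\lambda/q$;
\item in each strip, the total weight is $O(n^2)$;
\item the crossing weights of all strips sum to $O(n^4\log^2n)$.
\end{enumerate}
The strips and their weighted lines can be computed in time $O^*(n^3)$.
\end{mylem}

The proof is in Appendix~\ref{app:round}. The idea is that a crossing defined by distant sites determines the slope up to a constant factor. A crossing defined by nearby sites is charged to the lighter one, which will soon be merged into a site of twice its mass. Since the roundings are monotone, every rounded complex $K_p$ is one of the original ones. Hence the same rank tables serve all strips.

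\section{The \Move\ primitive}\label{sec:move}

Let $\Delta$ be crossed by weight at most $W\ge1$, and set
\[
k=\min\{n,W\},\qquad \theta=\sqrt{Wq},\qquad \Gamma=n^{\omega'}q^{\omega-\omega'}.
\]
We choose a generic $z'\in\Delta'$ such that the segment $zz'$ avoids the vertices of the arrangement; a random point of a fine grid will do. We sort the crossings along the segment and carry the labels to $z'$ in time $O(W\log n)$. It remains to update the inverse on $T\times T$. The terminals of $\Delta'$ form a subset of $T$, so its state is then obtained by restriction.

Let $A$ be invertible and $B=A^{-1}[U,U]$. Let $A'$ arise from $A$ by adding $E=PQ$ to the block $U\times U$. By the Woodbury identity, $A'$ is invertible if and only if $I+QBP$ is, and then $B'=A'^{-1}[U,U]$ is given by
\begin{equation}\label{eq:wood}
B'=B-BP(I+QBP)^{-1}QB .
\end{equation}
If $\theta\ge k$, we apply this with $U=T$ and $Q=I$, in time $O^*(k^\omega)$. From now on, let $\theta<k$.

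\subparagraph{Wild and tame labels.}
An event line is \emph{light} if its width is at most $\theta$, and \emph{heavy} otherwise. Since $\theta<n$, light lines are mixed. For each heavy line, we call a site of smallest mass among its two sites its \emph{minor} site. A label is \emph{wild} if
\begin{itemize}
\item it has an end at the minor site of a heavy line just before or just after $zz'$ crosses that line, or
\item its ends take part in more than $\theta$ changes of relation along $zz'$.
\end{itemize}
All other labels, whether terminals or not, are \emph{tame}. By the first condition, a change of relation between ends of tame labels can only be witnessed by a light line.

There are $O(\theta)$ wild labels. Indeed, by~\eqref{eq:weight}, the masses of the minor sites, summed over the heavy lines, total at most $Wq/\theta=\theta$. Also, a line witnesses $O(m(e)m(e'))$ changes. So there are $O(W)$ changes in all, and $O(W/\theta)=O(\theta)$ labels satisfy the second condition.

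Order the tame labels by their births at $z$, breaking ties arbitrarily. Let $S$ be the set of tame labels whose birth lies at a site of a light line just before or just after $zz'$ crosses that line.

\begin{mylem}\label{lem:sep}
Let $u\in S$, and cut the order of the tame labels immediately before or after $u$. If an edge of $G_z\cup G_{z'}$ joins tame labels on different sides of the cut, then both are within $O(\theta)$ places of $u$.
\end{mylem}
\begin{proof}
For $v\in S$, let $N(v)$ be the set of tame labels whose birth is close to that of $v$. We first show that $|N(v)|=O(\theta)$ at every generic point of the segment. Call a crossing \emph{special} if, just before or just after it, the birth of $v$ lies at a site of a light line being crossed. There is at least one special crossing, and $N(v)$ can change only at special crossings. So it suffices to bound $|N(v)|$ on both sides of one. At the crossing point, the birth of $v$ is within $2\lambda$ of both sites of the light line. The births of $N(v)$ are therefore within $3\lambda$ of both. As the line is mixed, each of these births lies at a neighbor of one of its sites. These neighbors have total mass at most $\theta$, which proves the bound.

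Now let $vv'$ be an edge across the cut. Suppose first that the births of $v$ and $v'$ are close at $z$. The birth of $u$ lies between them, so $v,v'\in N(u)$ at $z$. This set is an interval of the order that contains $u$ and has size $O(\theta)$.

Otherwise, the births are close at $z'$ but not at $z$. Their relation has changed, so $v,v'\in S$. Let $v''$ lie between $v$ and $v'$ in the order. If its birth has kept its relation to both of their births, it is still between them at $z'$, and so $v''\in N(v)$ at $z'$. Since $v$ and $v'$ are tame, there are at most $2\theta$ other choices of $v''$. Hence $v$ and $v'$ are $O(\theta)$ places apart.
\end{proof}

\begin{mylem}\label{lem:lowrank}
Let $J$ be an interval of the tame labels whose first and last elements are in $S$, and let $J^c$ be the set of all other labels. Let $G\subseteq G_z\cup G_{z'}$ be such that $A=A(G)$ is invertible. Then $A^{-1}[J,J^c]$ and $A^{-1}[J^c,J]$ have rank $O(\theta)$.
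\end{mylem}
\begin{proof}
By Lemma~\ref{lem:sep}, the wild labels and $O(\theta)$ further labels cover all edges between $J$ and $J^c$. So $A\Pi-\Pi A$ has rank $O(\theta)$, where $\Pi$ is the coordinate projection onto $J$. The same holds for $\Pi A^{-1}-A^{-1}\Pi=A^{-1}(A\Pi-\Pi A)A^{-1}$. Up to sign, this matrix contains both blocks.
\end{proof}

Both lemmas also hold with deaths in place of births, with the same proofs.

\subparagraph{Updating the inverse.}
We divide the edges and loops in which $G_z$ and $G_{z'}$ differ into three families:
\begin{enumerate}
\item those at a wild label;
\item the remaining loops, and the remaining edges whose births are close at exactly one of $z,z'$;
\item the rest, whose deaths are close at exactly one of $z,z'$.
\end{enumerate}
We first perform the insertions of all three families, and then the deletions. Every intermediate graph thus contains $G_z$ or $G_{z'}$, and it is contained in their union. As $G_z$ is feasible, we meet a singular matrix if and only if $G_{z'}$ is infeasible.

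The first family affects $O(\theta)$ rows and columns. We handle it by~\eqref{eq:wood}, with factors $P,Q$ of inner dimension $O(\theta)$. The third family is symmetric to the second, so we describe only the second. All labels that it affects lie in $S$.

We use a recursion on intervals $S'$ of $S$, starting with $S$ itself. Let $U$ be the set of tame terminals from the first to the last element of $S'$. The call for $S'$ receives the block $B$ of the current inverse on $U\times U$. It performs the changes within $S'$ and returns the new block.

If $|S'|\le\theta$, we use~\eqref{eq:wood}. Otherwise, we split $S'$ into halves and treat one after the other, as follows. Let $U_1\subseteq U$ be the set belonging to the current half, and $U_2=U\setminus U_1$. The recursive call adds some matrix $E$ to the block $U_1\times U_1$ and returns $B'_{11}$. The identities $A'^{-1}=A^{-1}-A'^{-1}EA^{-1}=A^{-1}-A^{-1}EA'^{-1}$ give the other blocks:
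\begin{equation}\label{eq:prop}
B'_{12}=B_{12}-B'_{11}EB_{12},\quad
B'_{21}=B_{21}-B_{21}EB'_{11},\quad
B'_{22}=B_{22}-B_{21}EB'_{12}.
\end{equation}
After both halves, only the changes between them remain. These affect $O(\theta)$ labels by Lemma~\ref{lem:sep}, and we use~\eqref{eq:wood} again.

To evaluate~\eqref{eq:prop}, we factor $B_{12}$ and $B_{21}$, which have rank at most $r=O(\theta)$ by Lemma~\ref{lem:lowrank}. Given a matrix $X$ of rank at most $r$, multiply it by a random matrix with $r$ columns. With probability at least $1-r/|\mathbb F|$, the product has the same column space as $X$. Let $P$ consist of a basis of its columns, and let $R$ be a set of rows on which $P$ is invertible. Then $X=P\cdot\bigl(P[R,\cdot]^{-1}X[R,\cdot]\bigr)$. With these factorizations, every product in~\eqref{eq:prop} has one dimension $O(\theta)$.

\begin{thm}\label{thm:move}
\Move\ is correct with high probability and takes time $O^*\bigl(\Gamma\min\{W/n,\,(W/n)^2\}\bigr)$.
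\end{thm}
\begin{proof}
Correctness was shown above. Let $\theta<k$, and note that $k\le\theta^2$. Apart from its recursive calls, a call performs a constant number of products with dimensions at most $|U|,|U|,O(\theta)$, and of eliminations on matrices with $O(\theta)$ columns. Below the root, $|U|=\Omega(\theta)$, so~\eqref{eq:mm} applies up to constant factors. The sets $U$ at one depth are disjoint subsets of $T$, the exponent of $m$ in~\eqref{eq:mm} is at least $1$, and the depth is $O(\log n)$. So the update costs
\[
O^*\bigl((Wq)^{\omega-\omega'}k^{2\omega'-\omega}\bigr).
\]
This also bounds the cost $O^*(k^\omega)$ of the case $\theta\ge k$. The expression equals $\Gamma(W/n)^{\omega'}$ for $W\le n$, and $\Gamma(W/n)^{\omega-\omega'}$ for $W>n$. The claimed bound follows from $\omega'\ge2$ and $\omega-\omega'\le1$. Since $\Gamma\ge n^2$, it also covers the $O^*(W+k^2)$ steps needed to find the lines crossing $\Delta'$, track the labels and list the changes.
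\end{proof}

\subparagraph{Complexity.}
Combining Lemma~\ref{lem:cut} with Theorem~\ref{thm:move}, and using $\rho=O^*(1)$, the expected cost of creating one level of cells is $O^*(\Gamma(W_0/n+V/n^2))$. The state at level $0$ costs $O(n^3)=O(n\Gamma)$. So we decide a strip in expected time
\begin{equation}\label{eq:strip}
O^*\bigl(\Gamma\,(n+V/n^2)\bigr).
\end{equation}

An \emph{$\eps$-test} takes $\lambda>0$ and returns a true statement among ``$\dm>\lambda$'' and ``$\dm\le(1+\eps)\lambda$''. Appendix~\ref{app:search} proves the following variant of a reduction from~\cite{bk}.

\begin{mylem}\label{lem:search}
For $0\le\eps\le1$, a number in $[\dm,(1+\eps)\dm]$ can be found with an expected number of $O(\log n)$ calls to an $\eps$-test and $O(n^4\log^2n)$ further expected time.
\end{mylem}

\begin{thm}\label{thm:main}
For $0\le\eps\le1$, a number in $[\dm,(1+\eps)\dm]$ can be computed with probability at least $1-1/n$ in expected time
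\[
O^*\bigl(n^{2+\omega'}\min\{n,1/\eps\}^{\omega-\omega'}\bigr).
\]
The exact value of $\dm$ can be computed without error in expected time $O^*(n^{2+\omega})$.
\end{thm}
\begin{proof}
We compute the rank tables in time $O(n^4)$. By Lemma~\ref{lem:search}, it remains to give an $\eps$-test.

If $\eps<12/n$, we use the exact decision with $q=n$. By~\eqref{eq:strip}, it costs $O^*(n^2\Gamma)=O^*(n^{2+\omega})$. Otherwise, we set $q=\lceil12/\eps\rceil$ and $\lambda'=\lambda/(1-4/q)$, and decide all strips of Lemma~\ref{lem:round} with threshold $\lambda'$. If some strip fails, then $\dm>(1-4/q)\lambda'=\lambda$. If none does, then
\[
\dm\le(1+4/q)\lambda'\le\frac{3+\eps}{3-\eps}\,\lambda\le(1+\eps)\lambda .
\]
The sum of~\eqref{eq:strip} over all strips is $O^*(n^2\Gamma)$ by Lemma~\ref{lem:round}.

For $q=n$, we always have $\theta\ge k$, so no random factorization is used. The only possible error is then a singular matrix for a feasible graph. We check a reported failure with one bottleneck computation, and restart if it was spurious.
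\end{proof}

When $C/\eps$ is small, it is faster to read all barcodes from a coarse rank table. The next bound is smaller than the bound $O(n^\tau(C/\eps)^2)$ of~\cite{kn} by a factor of order $\min\{n,C/\eps\}^{\tau-2}$.

\begin{thm}\label{thm:abs}
Let $\tau$ be as in Lemma~\ref{lem:rank} and $0<\eps\le C$. A number in $[\dm-\eps,\dm]$ can be computed deterministically in time $O\bigl(n^\tau(C/\eps)^{4-\tau}+n^2(C/\eps)^2\bigr)$.
\end{thm}
\begin{proof}
Round all coordinates down to multiples of $\eps/8$, which changes $f$ by at most $\eps/4$. Apply Lemma~\ref{lem:rank} with $g=O(C/\eps)$. Cover the slices by $O((C/\eps)^2)$ boxes of width $\eps/(16C)$ and height $\eps/16$. On each box, $f$ varies by at most $\eps/4$. In each box, choose a slice on which the sites have distinct positions. Read its barcodes from the tables in $O(n^2)$ time, and compute their bottleneck distance in $O(n^{1.5}\log n)$ time~\cite{eik,kmn}. Return the largest value found, minus $\eps/4$.
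\end{proof}

\section{Hardness}\label{sec:hard}

The \emph{$4$-Orthogonal Vectors} problem takes four lists of $N$ vectors in $\{0,1\}^D$. It asks for one vector from each list such that no coordinate is $1$ in all four. Exhaustive search takes time $O(N^4D)$.

\begin{thm}\label{thm:hard}
Given such an instance and an integer $L\ge1$, one can construct two bi-filtered graphs of size $O(LD(N+D))$, in time linear in this bound, with the following property. Their matching distance in dimension $0$ is at least $1/2$ if the instance has a solution, and at most $1/L$ otherwise.
\end{thm}

The proof is in Appendix~\ref{app:hard}. Both persistence diagrams trace the same circuit of wires and sliding switches, and they differ in one point. The bottleneck distance is small when the circuit is closed. The two parameters of a slice select four vectors, and the circuit can be opened if and only if there is a solution.

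Taking $L$ constant, an approximation of $\dm$ within any constant factor in time $O(n^{4-\delta})$, with $0<\delta\le 3$, would solve $4$-Orthogonal Vectors in time $N^{4-\delta}D^{O(1)}$. We know of no such algorithm. Its nonexistence has usually been derived from the Strong Exponential Time Hypothesis. We do not appeal to that hypothesis, since a refutation of the Exponential Time Hypothesis has been announced~\cite{eth}. The reduction itself is unconditional.

\section{Conclusion}\label{sec:concl}

Given $\omega'=2$, the matching distance can be approximated to any fixed relative precision in time $O^*(n^4)$, whatever the scale of the input. This exponent is optimal if it is optimal for $4$-Orthogonal Vectors.

The strongest statement one could hope for is an exact algorithm with running time $O^*(n^4)$. We obtain it only if $\omega=2$; with $\omega\le9/4$, a factor $n^{1/4}$ remains. Without rounding, $\Theta(n)$ distinct sites can lie within distance $\lambda$ of each other, and then Lemma~\ref{lem:sep} yields no small cuts. Finally, our results are asymptotic, and we have not implemented the algorithms.

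\appendix

\section{Proof of Lemma~\ref{lem:rank}}\label{app:rank}

Add a coordinate $-\infty$ of mass $0$ to both axes. Let $r_h(p,p')$ be the rank of the boundary matrix $\partial_h$ restricted to the rows outside $K_p$ and the columns inside $K_{p'}$. For $p\le p'$, the $h$-boundaries of $K_{p'}$ that are supported on $K_p$ form a space of dimension $r_{h+1}(-\infty,p')-r_{h+1}(p,p')$. So the rank of $H_h(K_p)\to H_h(K_{p'})$ is
\[
\#\{h\text{-simplices of }K_p\}-r_h(-\infty,p)-r_{h+1}(-\infty,p')+r_{h+1}(p,p').
\]
It thus suffices to tabulate a function $r=r_h$ on all pairs of grid points.

On level $l$, we divide the coordinates of each axis into $O(2^l)$ runs. A new run starts at every coordinate at which the cumulative mass reaches a new multiple of $n/2^l$, or the index reaches a new multiple of $(g+1)/2^l$. These partitions are nested, and they consist of singletons once $2^l\ge g+1$. Without its first coordinate, a run has mass at most $n/2^l$.

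Four runs of level $l$ specify a set of pairs $(p,p')$. Call a row or column \emph{undecided} if it is present for some of these pairs and absent for others. Its simplex then has a coordinate in one of the runs, other than the first one. So $O(n/2^l)$ rows and columns are undecided. For each quadruple of runs, we store an integer $c$ and a matrix with $O(n/2^l)$ rows and columns, among them the undecided ones. The invariant is that $r(p,p')$ equals $c$ plus the rank of this matrix after deleting the undecided rows and columns that are absent for $(p,p')$.

On level $0$, we take $\partial_h$ and $c=0$. To pass to a quadruple of the next level, we delete the rows and columns that are now always absent. We choose a maximal invertible submatrix within the decided rows and columns, add its size to $c$, and take the Schur complement. The remaining decided rows are now supported on the undecided columns, and we keep only a basis of them. We do the same for the decided columns. These steps remain valid under any deletion of undecided rows and columns, so the invariant holds. They take time $O((n/2^l)^\tau)$. The total is
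\[
\sum_{l\le\lceil\log(g+1)\rceil}O\bigl(16^l(n/2^l)^\tau\bigr)=O(n^\tau g^{4-\tau}).
\]

\section{Proof of Lemma~\ref{lem:round}}\label{app:round}

We scale the input so that $\lambda=1$.

\subparagraph{Strips.}
For every gap $\gamma$ between consecutive $x$-coordinates, mark the slopes $2^j/\gamma$ for all integers $j$ with $1/(2nq)<2^j\le64$. There are $O(n\log n)$ marks. Start with $a_1=1$. Let $a_0$ be the minimum of $a_1/2$ and the largest mark below $a_1$, or $0$ if there is no such mark. This defines a strip, and we continue with $a_0$ in place of $a_1$ until we reach $0$.

Every strip but the last has a mark in $[a_0,a_1)$, so there are $O(n\log n)$ strips. A strip is \emph{narrow} if $a_1=2a_0$. Otherwise $a_1>2a_0$, and we call it \emph{wide}. A wide strip has no mark in its interior. Hence every gap satisfies $a_1\gamma\le1/(nq)$ or $a_0\gamma\ge64$ there.

\subparagraph{Rounding.}
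Let $g=1/(qa_1)$ for the $x$-axis and $g=1/q$ for the $y$-axis. We scan the coordinates in increasing order and group them into clusters. A coordinate starts a new cluster if it is at least $g$ from the first element of the current cluster and more than $g/n$ from its predecessor. Each coordinate is rounded to the first element of its cluster.

A cluster has diameter at most $g+n\cdot g/n=2g$. So positions change by at most $2/q$, and stability gives claim~1. Coordinates within $g/n$ of each other are in the same cluster.

From now on, sites are the rounded ones. In a narrow strip, the positions of sites on one axis are at least $1/(2q)$ apart. In a wide strip, the same holds for the $y$-sites, and the positions of the $x$-sites are at least $64$ apart. In particular, every site has $O(q)$ neighbors, and neighbors are within distance $6$ throughout the strip.

\subparagraph{Shadowed sites.}
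An $x$-site is \emph{shadowed} if another $x$-site of at least the same mass comes within distance $60$ of it in the strip. This can happen only in narrow strips. Let $H$ be the total mass of the shadowed sites of a strip. We claim that
\begin{equation}\label{eq:shadow}
\sum_{\text{strips}}H=O(n\log^2n).
\end{equation}
For a simplex $\sigma$, let $\nu(t)$ count the simplices whose original $x$-coordinate is within $t$ of $x_\sigma$. If $\sigma$ belongs to a shadowed site $e$, then $\nu(1/(nqa_1))\le m(e)$ and $\nu(124/a_1)\ge2m(e)$. So $\nu$ doubles on the interval $[1/(nqa_1),124/a_1]$. Since $a_1$ at least halves from strip to strip, each $t$ lies in $O(\log n)$ of these intervals. As $\nu$ is monotone with values in $[1,n]$, the simplex $\sigma$ belongs to a shadowed site in $O(\log^2n)$ strips. This proves~\eqref{eq:shadow}.

\subparagraph{Total weight.}
Let $\tilde m(e)=m(e)+w(e)/q$. By~\eqref{eq:weight}, a line with sites $e,e'$ satisfies
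\begin{equation}\label{eq:two}
\mu\le m(e)\bigl(m(e')+2n/q\bigr),\qquad\text{and}\qquad \mu\le\tilde m(e)\tilde m(e')\ \text{ if it is mixed.}
\end{equation}
We view $\tilde m$ as a sum of contributions. On each axis, a simplex gives $1$ to its own site and $1/q$ to each neighbor of that site, so it gives $O(1)$ in total. Hence the mixed lines have total weight $O(n^2)$.

If a vertical line meets the strip, its lighter site $e$ is shadowed, and its other site is one of the $O(q)$ neighbors of $e$. By the first bound in~\eqref{eq:two}, the vertical lines have total weight $O(nH)=O(n^2)$. This proves claim~2.

\subparagraph{Crossing weight.}
Crossings with vertical lines contribute $O(n^3H)$. Now let two mixed lines with sites $\xi,\eta$ and $\xi',\eta'$ cross at slope $a$, where $\xi\ne\xi'$ are the $x$-sites. Set $t=a|\xi-\xi'|$. Then $|\eta-\eta'|$ differs from $t$ by at most $4$.

Suppose that $t\le60$, and let $m(\xi)\le m(\xi')$, so that $\xi$ is shadowed. Fix $\xi$ and the second line. There are $O(q)$ choices of $\eta$, since $|\eta-\eta'|\le64$. By the first bound in~\eqref{eq:two}, the possible first lines have total weight $O(n\,m(\xi))$. Summing over $\xi$ and the second line, these crossings contribute $O(n^3H)$.

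Suppose that $t>60$. The crossing has weight at most $\tilde m(\xi)\tilde m(\xi')\tilde m(\eta)\tilde m(\eta')$. Expand this product into the contributions of quadruples of simplices $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)$. In one strip, each quadruple contributes $O(1)$ in total. A simplex contributes only to $x$-sites within distance $8$, and to $y$-sites within distance $5$, of its unrounded positions. So a contributing quadruple satisfies
\[
\bigl|\,a|x_{\sigma_1}-x_{\sigma_2}|-t\,\bigr|\le16,\qquad \bigl|\,|y_{\sigma_3}-y_{\sigma_4}|-t\,\bigr|\le14 .
\]
Therefore $a$ is within a factor $2$ of $|y_{\sigma_3}-y_{\sigma_4}|/|x_{\sigma_1}-x_{\sigma_2}|$, and the quadruple contributes in only $O(1)$ strips. Over all strips, these crossings contribute $O(n^4)$.

Together with~\eqref{eq:shadow}, this proves claim~3. The sites, loads and lines of one strip are computed in $O(n^2)$ time.

\section{Proof of Lemma~\ref{lem:search}}\label{app:search}

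In the space with coordinates $(a,b,\lambda)$, consider the planes $e(z)-e'(z)=j\lambda$ for all pairs of original sites and $|j|\le2$. Add the planes $a=0$, $a=1$, $b=\pm C$ and $\lambda=0$. A \emph{candidate} is the height $\lambda$ of a vertex of this arrangement of $O(n^2)$ planes, or of the arrangement for steep slices.

On each open cell with $0<a<1$, $|b|<C$ and $\lambda>0$, the graph of the bars is constant. So $f(z)>\lambda$ holds on all of the cell or nowhere on it. Suppose that $0<\dm<\infty$. By continuity, $\dm$ is the supremum of the height over the cells on which the inequality holds. These cells are bounded, so $\dm$ is a candidate.

We maintain an interval $(l,h)$, initially $(0,\infty)$. Testing a value $\lambda$ in it, we set $l=\lambda$ if the answer is ``$\dm>\lambda$'', and $h=\lambda$ otherwise. So $\dm\le(1+\eps)h$ always holds, and $\dm>l$ unless $l=0$.

First, a binary search removes from $(l,h)$ the $O(n^4)$ heights of horizontal planes and of horizontal intersection lines. Every remaining candidate comes from two non-horizontal lines that cross within one of the planes. These crossings are the inversions between the orders of the lines just above height $l$ and just below height $h$. By merge sort, we can count them and draw one uniformly at random~\cite{mat}, in time $O(n^4\log n)$ for all planes together. We test its height. Whatever the answer, this removes a constant fraction of the crossings with constant probability. After an expected $O(\log n)$ rounds, $(l,h)$ contains no candidate.

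If $\dm>0$, it follows that $h\le\dm\le(1+\eps)h$, and we return $(1+\eps)h$. This includes the case $\dm=h=\infty$. The case $\dm=0$ is possible only if $l=0$. Then we test one more value in $(0,h/2)$. Since $\dm$ is either $0$ or at least $h$, the answer tells us which.

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

We describe the slice $y=ax+b$ by the map $g(y)=(y-b)/a$, which ranges over all increasing affine maps. Up to an additive constant, the weighted restriction gives $\sigma$ the value $\min\{1,a\}\cdot\max\{x_\sigma,g(y_\sigma)\}$. We omit the factor $\min\{1,a\}$ until the end.

Let $u^1_k,\dots,u^N_k$ be the $k$-th list. Set $h_c=20c$ for $0\le c\le D+1$, and
\[
H=20(D+2),\qquad T=6N,\qquad Z=H+(N+1)T+4,\qquad \Omega=100Z^2 .
\]
For $1\le j\le N+1$, let $y_j=-(j-1)(T-1)$, $p_j=g(y_j)$ and $p'_j=g(\Omega+y_j)-\Omega$. For $1\le i\le N$, the $i$-th \emph{slot} is $I_i=[H+6(i-1),H+6i]$.

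\subparagraph{The circuit.}
We define a planar drawing that depends on $g$. Its first half consists of:
\begin{itemize}
\item an \emph{arm} $[h_c,H+T]\times\{h_c\}$ for each $0\le c\le D+1$;
\item a \emph{comb}, formed by the segments $[H,H+T+4]\times\{h_c+4\}$ for these $c$ and by $\{H+T+4\}\times[4,h_{D+1}+4]$;
\item a \emph{tooth}, the boundary of $I_i\times[h_c,h_c+2]$, whenever $u_1^i[c]=1$;
\item a \emph{slider} $\{p_j\}\times[h_c+2,h_c+4]$, whenever $u_2^j[c]=1$;
\item for $c=0$, a \emph{stalk} $\{H\}\times[h_c,h_c+2]$ and two further sliders, the \emph{guards}, at the abscissas $\max\{H,p_1\}$ and $\min\{H,p_{N+1}\}$;
\item for $c=D+1$, a \emph{link} $\{H\}\times[h_c,h_c+4]$.
\end{itemize}
The second half is built in the same way from the lists $3$ and $4$ and the values $p'_j$, with the roles of $c=0$ and $c=D+1$ exchanged. It is then reflected in the diagonal.

The two arms with index $c$ meet at $(h_c,h_c)$. With their teeth and stalks, they form \emph{wire} $c$. The \emph{source} is the first comb with its link and wire $D+1$. The \emph{sink} is the second comb with its link and wire $0$. The source, the sink and the wires $1,\dots,D$ are the \emph{parts}. They do not depend on $g$, and they have pairwise $\ell_\infty$-distance at least $2$.

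We sample every segment, including its endpoints, at spacing $1/L$. This gives a multiset $X$ of $O(LD(N+D))$ points. Fix sample points $P$ on the source and $P'$ on the sink, and let $X^1=X+\{P\}$ and $X^2=X+\{P'\}$.

\subparagraph{The bi-filtrations.}
A sample point $(s,s')$ stands for a bar with birth $\beta=s$ and death $\beta'=\Omega+s'$. As functions of $g$, one of these is a constant $x$. The other has the form $x$, $g(y)$, $\max\{x,g(y)\}$ or $\min\{x,g(y)\}$. All constants are at least $-\Omega$.

The graph $F^i$ has a root with critical value $(-\Omega,-\Omega)$. Let $t_0$ be its value on the slice. We encode the first three forms by the critical values $(x,-\Omega)$, $(-\Omega,y)$ and $(x,y)$. On the slice, each of these takes the maximum of $t_0$ and the intended value. A minimum is encoded by the pair $(x,-\Omega)$, $(-\Omega,y)$. Write $\vee$ for the coordinatewise maximum. For each point of $X^i$, we add one of the following.
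\begin{itemize}
\item For birth $v$ and death $v'$: a vertex at $v$, joined to the root by an edge at $v\vee v'$.
\item For a birth pair $v_1,v_2$ and death $v'$, where $v'\ge v_1$ by construction: vertices at $v_1$ and $v_2$, an edge between them at $v_1\vee v_2$, and an edge from the first to the root at $v'$.
\item For birth $v$ and a death pair $v'_1,v'_2$: a vertex at $v$, joined to the root by two paths of length two, which appear at $v\vee v'_1$ and $v\vee v'_2$.
\end{itemize}
These subgraphs share only the root. On every slice, the barcode therefore consists of $[t_0,\infty)$ and one bar $[\max\{\beta,t_0\},\max\{\beta,\beta',t_0\})$, possibly empty, for each point of $X^i$. This bar is a $1$-Lipschitz function of the point. A translation moves all critical values to the positive quadrant without changing $\dm$.

\subparagraph{Instances without a solution.}
We show that the drawing connects the source to the sink for every $g$. If $p_1\le H$ or $p_{N+1}\ge H$, a guard lies at abscissa $H$. It joins the first comb to the stalk of wire $0$, which belongs to the sink. The same argument applies to the second half.

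Otherwise, $p_{N+1}<H<p_1$ and $p'_{N+1}<H<p'_1$. Then $g(y)=H$ and $g(\Omega+y')=\Omega+H$ for some $y,y'\in[-Z,0]$. So the slope of $g$ is at most $\Omega/(\Omega-Z)\le T/(T-1)$, and $p_j-p_{j+1}\le T$ for all $j$. Hence some $p_j$ with $j\le N$ lies in a slot $I_i$. Likewise, some $p'_{j'}$ with $j'\le N$ lies in a slot $I_{i'}$. The vectors $u_1^i,u_2^j,u_3^{i'},u_4^{j'}$ have a common $1$ in some coordinate $c$. So sliders join wire $c$ to both combs.

In either case, there is a chain of distinct sample points from $P$ to $P'$ with steps of length at most $1/L$. Shifting along the chain gives a bijection $X^1\to X^2$ that moves no point by more than $1/L$. Hence $\dm\le1/L$.

\subparagraph{Instances with a solution.}
Let $u_1^i,u_2^j,u_3^{i'},u_4^{j'}$ be a solution. Choose $s,s'\in[0,Z]$ such that $s+y_j$ and $s'+y_{j'}$ are the centers of $I_i$ and $I_{i'}$. Define $g$ by $g(0)=s$ and $g(\Omega)=\Omega+s'$. Its slope is within $Z/\Omega$ of $1$. So each $p_k$ is within $1/100$ of $s+y_k$, and similarly for $p'_k$. The drawing lies in $[-2Z,2Z]^2$, and $t_0\le2Z-\Omega$. Hence no bar is truncated, and all bars are longer than $2$.

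Call two sets \emph{near} if their $\ell_\infty$-distance is less than $1$. No two sliders of the same half are near. Consider a slider of the first half with abscissa $p$.
\begin{itemize}
\item Let $p\le H-1$. The slider can be near one reflected arm, whose abscissa is $0$ modulo $20$. It can instead be near reflected sliders, whose abscissas lie in $[2,4]$ modulo $20$. It cannot be near both, and it is near nothing else.
\item Let $p\ge H+T+1$. The slider can be near only the first comb.
\item Let $H-1<p<H+T+1$. If the slider is a guard, then $p>H+2$, and it is near only the first comb. Otherwise $p=p_j$. Besides the comb, it can then be near only the tooth in slot $I_i$ of its own wire $c$. This requires $u_1^i[c]=u_2^j[c]=1$.
\end{itemize}
The second half is symmetric. Thus a slider that is near another slider is near no part. A slider that is near two parts joins the source to a wire $c$ with $u_1^i[c]=u_2^j[c]=1$, or the sink to a wire $c$ with $u_3^{i'}[c]=u_4^{j'}[c]=1$. No wire is of both kinds.

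So $P'$ is not among the sample points reachable from $P$ by steps shorter than $1$. These reachable points include one more point of $X^1$ than of $X^2$, and therefore no matching has cost less than $1$. The omitted factor $\min\{1,a\}$ is at least $1/2$, so $\dm\ge1/2$.

\section{Comparison with earlier work}\label{app:comparison}

The split into flat and steep slices, and the bounded parameter domain, follow~\cite{italian,kn}. Theorem~\ref{thm:abs} samples this domain as they do, but shares the linear algebra between slices. The decision problem, its $O(n^2)$ event lines and their lifting to planes are due to Bjerkevik and Kerber~\cite{bk}. They spend near-linear time per face on updating barcodes and a matching. Our labels are the vines of~\cite{cem}, read from a rank table.

The subdivision is a weighted version of the cuttings of Clarkson~\cite{clarkson} and Chazelle~\cite{chazelle}, and counting cells by the vertices they contain is Chazelle's idea. Maintaining only the part of an inverse that later updates will touch comes from Sankowski~\cite{sank} and Harvey~\cite{harvey}. Exploiting off-diagonal blocks of low rank is the principle of hierarchical matrices~\cite{hack}. To our knowledge, the weights~\eqref{eq:weight}, Lemma~\ref{lem:sep} and Lemma~\ref{lem:round} are new.

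Bringmann, K\"unnemann and Nusser~\cite{bkn} batch updates around terminals in an arrangement of size $O(n^4)$, for the Fr\'echet distance under translation. We also take from them the idea of letting each of two parameters select a pair of vectors. The circuit in Appendix~\ref{app:hard}, which yields an arbitrary approximation gap, differs from their gadgets.

\end{document}
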